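\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\dl}{\,\frac{\mathrm{d}r}{r}}

\begin{document}

\title[Quantization of chemotactic collapse]{Quantization of radial chemotactic collapse in the critical dimension via localized energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider radial solutions of the parabolic-elliptic-parabolic chemotaxis system with indirect signal production in the unit ball of $\mathbb R^4$. Mao, Liu and Li (2025) found, for each mass above $64\pi^2$, solutions that form a Dirac singularity of weight at least $64\pi^2$ in finite time. We show that
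\begin{itemize}
\item every finite-time blowup produces a Dirac singularity of weight exactly $64\pi^2$;
\item all other solutions are globally bounded, including all those of mass $64\pi^2$;
\item at each larger mass, blowup occurs arbitrarily early and with arbitrarily small initial mass of the signal producer.
\end{itemize}
The first assertion is also proved for the fully parabolic version of the system and, with weight $8\pi$, for the classical parabolic-parabolic Keller--Segel system in a disk. For these two systems we exclude infinite-time blowup at every mass other than the critical one.
\end{abstract}

\maketitle

\section{Introduction}

We determine the weight of the singularities formed by radially symmetric solutions of
\begin{equation}\label{sys4}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-\alpha v-\mu(t)+w, & x\in\Omega,\ t>0,\\
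w_t=\Delta w-\delta w+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0, & x\in\partial\Omega,\ t>0,\\
(u,\tau v,w)(\cdot,0)=(u_0,\tau v_0,w_0), & x\in\Omega,
\end{cases}
\end{equation}
in $\Omega=B_1\subset\mathbb R^4$. Here $\mu(t)$ is the mean value of $w(\cdot,t)$, the signal is normalized by $\int_\Omega v=0$, and
\[
\delta>0\qquad\text{and either}\qquad \tau=\alpha=0\quad\text{or}\quad \tau>0,\ \alpha\ge0 .
\]
We always assume that
\begin{equation}\label{data}
u_0,v_0,w_0\in W^{1,\infty}(\Omega)\text{ are radial},\quad u_0,w_0\ge0,\quad \int_\Omega v_0=0,\quad m:=\int_\Omega u_0>0 .
\end{equation}
In this model the cells $u$ follow a signal $v$ that is secreted by a second population $w$. The case $\tau=0$ is the system of Tao and Winkler \cite{TW}. The case $\tau=\alpha=\delta=1$ is the fully parabolic system of Fujie and Senba \cite{FS17}, written for the signal minus its mean value.

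The planar counterpart of \eqref{sys4} is the Keller--Segel system. With the same normalization, and with $\tau>0$ and $\alpha\geq0$, it reads
\begin{equation}\label{sys2}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega=B_1\subset\mathbb R^2,\ t>0,\\
\tau v_t=\Delta v-\alpha v-m/|\Omega|+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
(u,v)(\cdot,0)=(u_0,v_0), & x\in\Omega .
\end{cases}
\end{equation}
Radial solutions with $m<8\pi$ are bounded \cite{NSY}. Herrero and Vel\'azquez \cite{HV} constructed a solution that collapses with weight $8\pi$, and Mizoguchi and Winkler \cite{MW} proved finite-time blowup for radial data of low energy. Nagai, Senba and Suzuki \cite{NSS} showed that a radial solution with finite maximal existence time $\Tm$ satisfies
\begin{equation}\label{collapse}
u(\cdot,t)\rightharpoonup m_\star\delta_0+f\quad\text{in }\mathcal M(\overline\Omega)\text{ as }t\uparrow\Tm,
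\end{equation}
with $f\in L^1(\Omega)$ and $m_\star\ge8\pi$. Whether equality must hold is the problem of \emph{mass quantization}.

When the signal equation is elliptic, quantization is known; see Suzuki \cite{Suz}, and \cite{Miz22,BC} for the precise radial asymptotics. For the J\"ager--Luckhaus system \cite{JL} in a disk it is also known that radial blowup takes finite time and needs $m>8\pi$ \cite{OSS,ML}. For a parabolic signal equation, quantization is recorded as an open problem in \cite{Soga}. General information on blowup in that case can be found in \cite{Miz16,HeW}.

For \eqref{sys4}, the threshold $64\pi^2$ was found by Fujie and Senba \cite{FS17,FS19}. The closest predecessors of the present work are two papers of Mao, Liu and Li. For $\tau=0$ they proved the following in \cite{MLL25}.
\begin{itemize}
\item For each $m>64\pi^2$, blowup occurs in finite time if the cumulated densities of $u_0$ and $w_0$ dominate certain functions $M^{(u)}$ and $M^{(w)}$. The condition forces $\int_\Omega w_0>16\pi^2$, a restriction that they expected to be technical.
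\item Finite-time blowup implies \eqref{collapse} with some $m_\star\ge64\pi^2$.
\item Solutions with $m<64\pi^2$ are bounded.
\end{itemize}
In \cite{MLL26} they obtained finite-time blowup for the fully parabolic system at every mass $m>64\pi^2$, by means of a logarithmic energy--dissipation inequality. These results do not decide the value of $m_\star$, the behavior at $m=64\pi^2$, or the possibility of infinite-time blowup.

\subsection*{Main results}

Our method works in both critical dimensions. In the plane it solves the quantization problem for radial solutions.

\begin{theorem}\label{thm2}
Let $(u,v)$ be the solution of \eqref{sys2} with $u_0,v_0$ as in \eqref{data}.
\begin{enumerate}
\item[(i)] If $\Tm<\infty$, then \eqref{collapse} holds with $m_\star=8\pi$ and with $f\in L^1(\Omega)$ satisfying $0<f\le C|x|^{-2}$ in $\Omega\setminus\{0\}$. In particular $m>8\pi$. Moreover,
\[
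\lim_{t\uparrow\Tm}\int_{|x|<\rho\sqrt{\Tm-t}}u(x,t)\dd x=8\pi\quad\text{for every }\rho>0 .
\]
\item[(ii)] If $\Tm=\infty$ and $m\ne8\pi$, then $u$ is bounded in $\Omega\times(0,\infty)$.
\end{enumerate}
\end{theorem}

The main theorem concerns dimension four.

\begin{theorem}\label{thm4}
Let $(u,v,w)$ be the solution of \eqref{sys4} with data satisfying \eqref{data}.
\begin{enumerate}
\item[(i)] If $\Tm<\infty$, then
\[
u(\cdot,t)\rightharpoonup 64\pi^2\delta_0+f\quad\text{in }\mathcal M(\overline\Omega)\text{ as }t\uparrow\Tm,
\]
with $f\in L^1(\Omega)$ satisfying $0<f\le C|x|^{-4}$ in $\Omega\setminus\{0\}$. In particular $m>64\pi^2$. Moreover,
\begin{equation}\label{envelope}
\lim_{t\uparrow\Tm}\int_{|x|<\rho\sqrt{\Tm-t}}u(x,t)\dd x=64\pi^2\quad\text{for every }\rho>0 .
\end{equation}
\item[(ii)] If $\Tm=\infty$, and if $\tau=0$ or $m\ne64\pi^2$, then $u$ is bounded in $\Omega\times(0,\infty)$.
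\item[(iii)] Let $\tau=0$, $K>0$, $T>0$, $R\in(0,1)$, $m_0>64\pi^2$ and
\begin{equation}\label{b}
b>\frac{16\pi^2}{1+\sqrt{1-64\pi^2/m_0}} .
\end{equation}
There is $r_0\in(0,R)$, depending only on these numbers and on $\delta$, such that $\Tm\le T$ whenever
\begin{equation}\label{crit}
\int_\Omega(u_0+w_0)\le K,\qquad \int_{B_{r_0}}u_0\ge m_0,\qquad \int_{B_r}w_0\ge br^2\quad\text{for }r\in[r_0,R].
\end{equation}
\end{enumerate}
\end{theorem}

For the system of \cite{MLL25} this is a complete alternative. A radial solution is either globally bounded or collapses in finite time with weight $64\pi^2$, and collapse is possible at mass $m$ if and only if $m>64\pi^2$.

\begin{remark}
Part (iii) contains the main theorem of \cite{MLL25}, and it allows both the time $T$ and the value $\varepsilon=M^{(w)}(1)>0$ to be prescribed. Indeed, take $64\pi^2<m_0<m_1<m$, $b=16\pi^2$, $R$ with $bR^2<\varepsilon$, and any $K$. In the variable $s=r^4$ of \cite{MLL25} put
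\[
M^{(u)}(s)=m_1\frac{(1+\theta)s}{\theta+s},\qquad M^{(w)}(s)=\varepsilon\frac{(1+\theta)s}{\theta+s}.
\]
For small $\theta>0$, data whose cumulated densities dominate these functions satisfy the last two conditions in \eqref{crit}.
\end{remark}

\begin{remark}
Since $\rho$ is arbitrary in \eqref{envelope}, we have $(\Tm-t)^2\|u(\cdot,t)\|_{L^\infty}\to\infty$, so every radial finite-time blowup is of type II. For type II blowup in the plane see Mizoguchi \cite{Miz16}. One case remains undecided: if $\tau>0$ and the mass is exactly critical, we prove global existence but not boundedness.
\end{remark}

The proofs start from an idea of \cite{MW}, refined in \cite{MLL26}: a Pohozaev-type identity for the cumulated mass holds up to errors that are controlled by the dissipation. In \cite{MLL26} this bounds the global energy from below by a logarithm of the dissipation. We prove a \emph{two-sided, scale-invariant} estimate of this kind for the energy in an arbitrary ball $B_R$; other localized energies appear in \cite{NSS,HeW}. It follows that the dissipation in $B_R$ during a time of order $R^2$ is bounded independently of $R$. Hence only the critical mass can stay concentrated at the origin for that long. We then rescale at the blowup time, as Suzuki \cite{Suz} did in the parabolic-elliptic case, and find that the collapsing mass does stay concentrated for that long.

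Section~\ref{sec:pre} provides scale-invariant pointwise bounds, and Section~\ref{sec:energy} the localized estimate. Quantization is proved in Section~\ref{sec:collapse}, the blowup criterion in Section~\ref{sec:blowup}, and boundedness in Section~\ref{sec:bounded}.

\section{Preliminaries}\label{sec:pre}

We treat both systems together. The dimension is $N\in\{2,4\}$, and for $N=2$ we put $w:=u$. Let
\[
(\vartheta,\kappa,a_*):=\begin{cases}(0,1,4),&N=2,\\(1,4,32),&N=4.\end{cases}
\]
Then $a_*=2N\kappa$, and $|\mathbb S^{N-1}|a_*$ equals $8\pi$ or $64\pi^2$, respectively.

\subsection{Local solutions and radial variables}

The following local theory is standard. See \cite[Section~2]{TW}, \cite[Section~4]{FS17} and \cite{HoW}; the particular values of the coefficients are immaterial there.

\begin{proposition}\label{prop:local}
Under \eqref{data} there is a unique classical solution on a maximal interval $[0,\Tm)$. It is radial, and $u,w$ are continuous on $\overline\Omega\times[0,\Tm)$. On $\overline\Omega\times(0,\Tm)$ it is smooth, with $u>0$, $w\ge0$ and $\int_\Omega u=m$. If $\Tm<\infty$, then $u$ is unbounded.
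\end{proposition}

Fix $K\ge\|u_0\|_{L^1}+\|w_0\|_{L^1}+\tau\|v_0\|_{L^1}$ and $t_0\in(0,1]$ with $t_0<\Tm$. In Sections~\ref{sec:pre} and~\ref{sec:energy}, \emph{the positive constants $c$ and $C$ depend only on $K$, $t_0$, $\tau$, $\alpha$ and $\delta$}.

Throughout, $r=|x|$ and \emph{a prime denotes $r\partial_r$}, the derivative with respect to $\ln r$. Set
\[
M:=\int_0^r u\rho^{N-1}\dd\rho,\qquad n:=M'=r^Nu,\qquad z:=-rv_r,\qquad j:=r^2M_t,\qquad q:=r^2v_t .
\]
The number $M(1)=m/|\mathbb S^{N-1}|$ does not depend on $t$. The equation for $u$ and the normalization of $v$ give
\begin{gather}
j=n'+(z-N)n,\label{eqM}\\
v(r,t)=\int_r^1z\,\frac{\mathrm d\rho}{\rho}-\int_0^1z\rho^{N-1}\dd\rho.\label{eqv}
\end{gather}
For $N=4$ we eliminate $w$ by applying $\partial_t-\Delta+\delta$ to the signal equation. In both dimensions we arrive at $(-\Delta)^{N/2}v=u+\psi$, where, with $\bar u=m/|\Omega|$,
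\begin{equation}\label{psi}
\begin{aligned}
N=2:&\quad\psi=-\tau v_t+\ell, &&\ell=-\bar u-\alpha v,\\
N=4:&\quad\psi=-\tau v_{tt}+(1+\tau)\Delta v_t+\ell, &&\ell=-\bar u-(\alpha+\delta\tau)v_t+(\alpha+\delta)\Delta v-\alpha\delta v .
\end{aligned}
\end{equation}
Since $r^2\Delta v=-z'-(N-2)z$, integration over $B_r$ yields
\begin{equation}\label{eqz}
\kappa z-\vartheta z''=M+g,\qquad g:=\int_0^r\psi\rho^{N-1}\dd\rho .
\end{equation}
For $\tau=0$, which occurs only when $N=4$, this becomes
\begin{equation}\label{eqz0}
r^2z_t=z''-4z-\delta r^2z+M-M(1)r^4 .
\end{equation}
By smoothness and positivity, $M,n,j,z,z',z_t,q,g$ are $O(r^2)$ and $\ln n=O(|\ln r|)$ as $r\downarrow0$, locally uniformly in $t\in(0,\Tm)$. Therefore no integration by parts below produces a term at $r=0$.

\subsection{Scale-invariant estimates}

Let
\[
U(t):=1+\sup_{s\le t}\|u(\cdot,s)\|_{L^\infty},\qquad A_r:=\{x\in\Omega:\ r/4<|x|<2r\}.
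\]

\begin{lemma}\label{le:signal}
For $t\in[t_0/2,\Tm)$ and $r\in(0,1]$,
\begin{equation}\label{signal}
\|\nabla v(\cdot,t)\|_{L^\infty(\Omega)}\le CU(t)^{1/N},\qquad \|\nabla v(\cdot,t)\|_{L^8(A_r)}\le Cr^{N/8-1}.
\end{equation}
If $N=4$, then also $r^2w+|z|\le C$.
\end{lemma}

\begin{proof}
The mass of $w$ is bounded by $C$. If $\tau>0$, then $\|v\|_{L^1}\le C$ as well, because the Neumann heat semigroup decays exponentially on $L^1$ functions of mean zero. By the Gaussian bounds for the Neumann heat kernel and its gradient \cite{EI}, for $s\in(0,1]$ the functions $|\e^{s\Delta}\varphi|$ and, if $\tau>0$, $\sqrt s\,|\nabla\e^{s\Delta/\tau}\varphi|$ are at most $CP_s\varphi$, where
\[
P_s\varphi(x):=s^{-N/2}\int_\Omega\e^{-c|x-y|^2/s}|\varphi(y)|\dd y .
\]
We have $|x-\rho\omega|\ge\frac r2\,|x/r-\omega|$ for $\rho\ge0$ and $\omega\in\mathbb S^{N-1}$. So the mean of $\e^{-c|x-y|^2/s}$ over any sphere $|y|=\rho$ is at most $C(\sqrt s/r)^{N-1}$. As $u$ is radial with mass $m$,
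\begin{equation}\label{Ps}
P_su\le C\min\{U,\ s^{-N/2},\ s^{-1/2}r^{1-N}\},\qquad \|P_su\|_{L^1}\le C .
\end{equation}
Let $h=t_0/4$. For $\tau>0$ and $t\geq h$, Duhamel's formula on $[t-h,t]$ gives
\begin{equation}\label{duh}
|\nabla v(\cdot,t)|\le C+C\int_0^hs^{-1/2}P_s[w(\cdot,t-s)]\dd s .
\end{equation}

Let $N=4$. For $t\ge h$, Duhamel's formula for $w$ and \eqref{Ps} give
\[
w(\cdot,t)\le C+C\int_0^hP_s[u(\cdot,t-s)]\dd s\le C\min\{U^{1/2},r^{-2}\}.
\]
We claim that $|v_r|\le C\min\{U^{1/4},r^{-1}\}$ for $t\ge2h$, which proves all assertions. For $\tau=0$ this follows from $r^3v_r=\int_0^r(\mu-w)\rho^3\dd\rho$. For $\tau>0$ it follows from \eqref{duh}, since $P_sw\le C\min\{U^{1/2},(s+r^2)^{-1}\}$.

Let $N=2$, so that $w=u$. The first bound in \eqref{signal} follows from \eqref{duh} and $P_su\le C\min\{U,s^{-1}\}$. By \eqref{Ps} and interpolation,
\[
\|P_su\|_{L^8(A_r)}\le C\min\{s^{-7/16}r^{-7/8},\ s^{-1}r^{1/4}\}.
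\]
Inserting this in \eqref{duh} and splitting the integral at $s=r^2$ gives the bound $Cr^{-3/4}$.
\end{proof}

\begin{definition}
A function $\varphi$ is \emph{tame} if for all integers $k,l\ge0$,
\[
r^{k+2l}|\partial_r^k\partial_t^l\varphi|\le C_{k,l}\quad\text{in }(0,1]\times[t_0,\Tm),
\]
with $C_{k,l}$ depending only on $k$, $l$, $K$, $t_0$, $\tau$, $\alpha$ and $\delta$.
\end{definition}

The next lemma contains the bound $u\le C|x|^{-N}$. Bounds with larger exponents were obtained in \cite{Win20,MLL25}, but we need the scale-invariant one.

\begin{lemma}\label{le:tame}
The functions $M$, $n$, $j$, $z$, $r^2z_t$ and $\tau q$ are tame. For $t\in[t_0,\Tm)$,
\begin{alignat}{2}
|q|+|g|\le C,\qquad r^{N-2}|\ell|&\le C(1+|\ln r|)&\qquad&\text{for }r\in(0,1],\label{lower}\\
|j|&\le C\sqrt n&&\text{for }r\in(0,1/2].\label{glaeser}
\end{alignat}
\end{lemma}

\begin{proof}
Fix $r_1\in(0,\frac12]\cup\{1\}$ and $t_1\in[t_0,\Tm)$. We use the variables $y=x/r_1$ and $s=(t-t_1)/r_1^2$ on the cylinder $r_1^{-1}A_{r_1}\times(-t_0/2,0]$. It suffices to bound all derivatives of the rescaled functions for $\frac12\le|y|\le1$ and $s=0$. We apply local parabolic estimates \cite{LSU,Lie} on successively smaller cylinders. These are interior estimates if $r_1\le\frac12$, and estimates up to $|y|=1$ if $r_1=1$.

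Let $\tau=0$. Then $M$ and $z$ are bounded, and they are constant on $r=1$. After rescaling, \eqref{eqM} and \eqref{eqz0} are uniformly parabolic equations for $M$ and $z$ with bounded coefficients and sources. The $W^{2,1}_p$ estimates, followed by repeated Schauder estimates, show that $M$ and $z$ are tame. Differentiating \eqref{eqv} in $t$ and using $|z_t|\le Cr^{-2}$ and $N=4$, we get $|q|\le C$.

Let $\tau>0$. The functions $\tilde u=r_1^Nu$, $\tilde w=r_1^2w$ and $\tilde p=r_1v_r$ satisfy
\[
\tilde u_s=\nabla\cdot\Big(\nabla\tilde u-\tilde u\tilde p\frac y{|y|}\Big),\qquad
\tau\tilde p_s=\Delta\tilde p-\Big(\frac{N-1}{|y|^2}+\alpha r_1^2\Big)\tilde p+\frac y{|y|}\cdot\nabla\tilde w .
\]
If $r_1=1$, then $\partial_\nu\tilde u=\partial_\nu\tilde w=\tilde p=0$ on $|y|=1$. For $N=2$ we have $\tilde w=\tilde u$. For $N=4$ the function $\tilde w$ is bounded and solves $\tilde w_s=\Delta\tilde w-\delta r_1^2\tilde w+\tilde u$.

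By mass conservation and Lemma~\ref{le:signal}, $\tilde u$ is bounded in $L^\infty_sL^1_y$ and $\tilde p$ in $L^\infty_sL^8_y$. Since $8>N+2$, the De Giorgi--Nash--Moser estimates bound $\tilde u$ locally in a parabolic H\"older space $C^\sigma$. The same then holds for $\tilde w$. Schauder estimates for equations in divergence form bound $\tilde p$, and then $\tilde u$, in $C^{1+\sigma}$. Each repetition of this cycle gains one derivative. Hence $n$, $z$ and $r^2w$ are tame, and so is $M$ by \eqref{eqM}. Furthermore,
\[
\tau q=-z'-(N-2)z+r^2w-r^2\mu-\alpha r^2v .
\]
The function $r^2\mu$ is tame, because $\mu$ is constant or solves $\mu_t=\bar u-\delta\mu$. The function $r^2v$ is bounded by \eqref{eqv}, and it satisfies $(r^2v)'=2r^2v-r^2z$ and $r^2\partial_t(r^2v)=r^2q$. Induction on the number of time derivatives shows that $q$ is tame.

In all cases $n=M'$, $j=r^2M_t$ and $r^2z_t$ are tame, and $|v|\le C(1+|\ln r|)$. So \eqref{lower} follows from \eqref{psi} and \eqref{eqz}. Finally, let $r\le\frac12$. Taylor's formula gives $0\le n(r\e^h)\le n+hn'+Ch^2$ for $|h|\le\ln2$. The choice $h=\pm c\sqrt n$ yields $|n'|\le C\sqrt n$, and \eqref{glaeser} follows from \eqref{eqM}.
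\end{proof}

We also need to know that an unbounded solution concentrates some mass.

\begin{lemma}\label{le:eps}
If $u$ is unbounded in $\Omega\times(0,\Tm)$, then there are $\varepsilon_0>0$ and $t_k\to\Tm$ such that
\[
\liminf_{k\to\infty}M(r,t_k)\ge\varepsilon_0\quad\text{for every }r\in(0,1].
\]
\end{lemma}

\begin{proof}
Choose $s_k\to\Tm$ with $U_k:=U(s_k)=1+\|u(\cdot,s_k)\|_{L^\infty}\to\infty$. For $\theta\in(0,1)$ put $h_k=\theta U_k^{-2/N}$ and $t_k=s_k-h_k$. Apply Duhamel's formula for $u$ on $[t_k,s_k]$, and split $u(\cdot,t_k)$ into its parts inside and outside $B_r$. For large $k$, the kernel bounds, the estimate $u\le C|x|^{-N}$ and \eqref{signal} give
\begin{align*}
U_k-1&\le Ch_k^{-N/2}M(r,t_k)+Cr^{-N}+Ch_k^{1/2}U_k^{1+1/N}\\
&=C\theta^{-N/2}U_kM(r,t_k)+Cr^{-N}+C\theta^{1/2}U_k .
\end{align*}
Fix $\theta$ with $C\theta^{1/2}\le\frac12$, divide by $U_k$ and let $k\to\infty$.
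\end{proof}

\section{A localized energy--dissipation estimate}\label{sec:energy}

The goal of this section is Proposition~\ref{prop:key}, on which all our results rest.

\subsection{The energy in a ball}

For $R\in(0,1]$ define
\begin{gather*}
F_R:=\int_0^RE\dl,\qquad E:=n\ln n+(N-z)M+\frac\kappa2z^2+\frac\vartheta2\big((z')^2+\tau q^2\big),\\
D_R:=\int_0^R\big(j^2+q^2+\vartheta(r^2z_t)^2\big)\frac{\mathrm dr}{r^3}.
\end{gather*}
By Lemma~\ref{le:tame}, $|E|\le C$ in $(0,1]\times[t_0,\Tm)$.

\begin{lemma}\label{le:energy}
For $R\in(0,\frac12]$ and $t\in[t_0,\Tm)$,
\[
\frac{\mathrm d}{\mathrm dt}F_R+cD_R\le\frac C{R^2}.
\]
\end{lemma}

\begin{proof}
Let $R\in(0,1]$ at first. Integrating by parts and using $n_t=M_t'$, \eqref{eqM} and \eqref{eqz}, we find
\[
\frac{\mathrm d}{\mathrm dt}F_R=\big[(1+\ln n)M_t+\vartheta z'z_t\big]_{r=R}-\int_0^R\frac{j^2}{nr^3}\dd r+\int_0^R(gz_t+\vartheta\tau qq_t)\dl .
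\]
Since $z_t=-rv_{rt}$,
\[
\int_0^Rgz_t\dl=-[gv_t]_{r=R}+\int_0^R\psi v_tr^{N-1}\dd r .
\]
Now insert \eqref{psi}. For $N=4$ the term containing $v_{tt}$ cancels the one containing $qq_t$. The result is
\begin{equation}\label{identity}
\frac{\mathrm d}{\mathrm dt}F_R+\int_0^R\frac{j^2}{nr^3}\dd r+S_R=\Gamma_R+\int_0^R\ell v_tr^{N-1}\dd r,
\end{equation}
where $S_R=\tau\int_0^Rv_t^2r\dd r$ for $N=2$, $S_R=(1+\tau)\int_0^Rv_{rt}^2r^3\dd r$ for $N=4$, and
\[
\Gamma_R=\big[(1+\ln n)M_t+\vartheta z'z_t-gv_t-\vartheta(1+\tau)qz_t\big]_{r=R}.
\]

Let $R\le\frac12$. By \eqref{glaeser} the product $j\ln n$ is bounded, so Lemma~\ref{le:tame} gives $|\Gamma_R|\le CR^{-2}$. An integration by parts yields Hardy's inequality
\[
\int_0^Rv_t^2r\dd r\le R^2v_t(R,t)^2+\int_0^Rv_{rt}^2r^3\dd r .
\]
Note that $q^2r^{-3}=v_t^2r$, that $(r^2z_t)^2r^{-3}=v_{rt}^2r^3$, and that $n\le C$. Hence the two nonnegative terms on the left of \eqref{identity} add up to at least $cD_R-CR^{-2}$. By \eqref{lower} and the Cauchy--Schwarz inequality, the last term in \eqref{identity} is at most $CD_R^{1/2}$. Young's inequality completes the proof.
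\end{proof}

For $R=1$, \eqref{identity} gives the known Lyapunov functional \cite{NSY,FS17,MLL25}. Indeed, the boundary conditions imply $M_t=z_t=0$ and $g=-M(1)$ at $r=1$, so that $\Gamma_1=M(1)v_t(1,t)$. Put
\[
\mathcal F:=F_1-M(1)v(1,t)+\frac12\int_0^1\Lambda r^{N-1}\dd r,\qquad
\Lambda:=\begin{cases}\alpha v^2,&N=2,\\(\alpha+\delta)v_r^2+\alpha\delta v^2,&N=4.\end{cases}
\]
Using $\int_\Omega v_t=0$ and \eqref{eqv}, we obtain
\begin{equation}\label{lyap}
\frac{\mathrm d}{\mathrm dt}\mathcal F\le-\int_0^1\frac{j^2}{nr^3}\dd r,\qquad |\mathcal F-F_1|\le C\big(1+\|z(\cdot,t)\|_{L^\infty}^2\big).
\end{equation}
For $\tau=0$, integration by parts shows that $2\pi^2\mathcal F=\int_\Omega\big(u\ln u-uv+\frac12|\Delta v|^2+\frac\delta2|\nabla v|^2\big)$. This expression is continuous up to $t=0$.

\subsection{A two-sided logarithmic bound}

\begin{definition}
Let $0<\varrho\le R\le\frac12$. A time $t$ is \emph{$(R,\varrho)$-regular} if $[t-\varrho^2,t]\subset[t_0,\Tm)$ and
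\[
\int_{t-r^2}^tD_R(s)\dd s\le\frac{r^2}{\varrho^2}\quad\text{for all }r\in(0,\varrho].
\]
\end{definition}

At such a time the solution is nearly stationary on scales much smaller than $\varrho$. Write $\eta:=z-M/\kappa$.

\begin{lemma}\label{le:log}
At every $(R,\varrho)$-regular time,
\[
|F_R|+\int_0^R\big(M|M-a_*|+\eta^2\big)\dl\le C\Big(1+\ln\frac R\varrho\Big).
\]
\end{lemma}

\begin{proof}
All integrands are bounded, so the interval $(\varrho,R)$ contributes at most $C\ln(R/\varrho)$. It remains to bound the integrals over $(0,\varrho)$ by $C$. In this proof $\int\varphi$ stands for $\int_0^\varrho\varphi(r,t)\dd r/r$. Put $\omega:=(r/\varrho)^{1/2}$, and note that $\int\omega^\sigma=2/\sigma$ for $\sigma>0$.

\emph{Step 1. The error terms are small.} Let $\varphi$ be one of $j$, $\tau q$ and $\vartheta r^2z_t$. For $r\le\varrho$ define $\tilde\varphi(\xi,s)=\varphi(r\xi,t+r^2s)$ on the rectangle $Q=[\frac12,1]\times[-1,0]$. Since $t$ is regular,
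\[
\|\tilde\varphi\|_{L^2(Q)}^2\le C\int_{t-r^2}^tD_R\dd s\le C\frac{r^2}{\varrho^2}.
\]
Since $\varphi$ is tame, $\|\tilde\varphi\|_{H^6(Q)}\le C$. Therefore
\[
\|\tilde\varphi\|_{C^1(Q)}\le C\|\tilde\varphi\|_{H^3(Q)}\le C\|\tilde\varphi\|_{L^2(Q)}^{1/2}\|\tilde\varphi\|_{H^6(Q)}^{1/2}\le C\omega(r).
\]
At time $t$ this gives $|j|+\tau|q|+\tau r^2|q_t|+\vartheta r^2|z_t|\le C\omega$. By \eqref{psi},
\[
g=\int_0^r\ell\rho^{N-1}\dd\rho-
\begin{cases}
\int_0^r\tau q\,\rho^{-1}\dd\rho,&N=2,\\
(1+\tau)r^2z_t+\int_0^r\tau q_t\,\rho\dd\rho,&N=4.
\end{cases}
\]
The integral containing $\ell$ is bounded by $Cr\le C\omega$, by \eqref{lower}. Thus
\begin{equation}\label{small}
|j|+|g|+\tau|q|\le C\omega\quad\text{for }r\in(0,\varrho].
\end{equation}

\emph{Step 2. The signal.} We have $\int n\le M(1)$ and $n\le C$, hence $\int n^2\le C$. For $N=4$, multiplying \eqref{eqz} by $-z''$ gives
\[
4\int(z')^2+\int(z'')^2=\big[(4z-M)z'\big]_{r=\varrho}+\int nz'-\int gz''.
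\]
By Young's inequality and \eqref{small}, the left side is at most $C$. Since $\kappa\eta=g+\vartheta z''$, in both dimensions
\begin{equation}\label{eta}
\int\big(\eta^2+\vartheta(z')^2\big)\le C .
\end{equation}

\emph{Step 3. The Pohozaev function.} Define
\begin{equation}\label{H}
\begin{aligned}
H&:=n+(z-N)M-\frac\kappa2z^2+\frac\vartheta2(z')^2\\
&\phantom{:}=n+\frac{M(M-a_*)}{2\kappa}-\frac\kappa2\eta^2+\frac\vartheta2(z')^2 .
\end{aligned}
\end{equation}
It vanishes at $r=0$, and \eqref{eqM} and \eqref{eqz} give $H'=j-z'g$. So $|H|\le C\omega$ by \eqref{small}. The second line of \eqref{H} and \eqref{eta} now imply
\begin{equation}\label{quant}
\int|H|+\int M|M-a_*|\le C .
\end{equation}

\emph{Step 4. The entropy.} Put $p=n^{3/4}$ and $X=M-a_*/2$. Then $X'=n$ and $z-N=X/\kappa+\eta$, so \eqref{eqM} reads
\[
\frac43p'+\Big(\frac X\kappa+\eta\Big)p=jn^{-1/4}.
\]
By \eqref{glaeser} and \eqref{small}, $|j|n^{-1/4}\le C|j|^{1/2}\le C\omega^{1/2}$. Multiplying by $X$ and integrating, we get
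\[
\frac1\kappa\int X^2p=-\frac43[Xp]_{r=\varrho}+\frac43\int np-\int X\eta p+\int Xjn^{-1/4}\le C .
\]
Here we used the boundedness of $X$ and $p$, the estimate \eqref{eta}, and $\int p^2\le C\int n\le C$. Since $a_*^2/4=X^2-M(M-a_*)$, it follows from \eqref{quant} that $\int p\le C$. Consequently $\int n|\ln n|\le C\int p\le C$.

Finally, the definitions of $E$ and $H$ give
\[
E=n\ln n+n+\vartheta\Big((z')^2+\frac\tau2q^2\Big)-H .
\]
We have estimated each term on the right, so $\int|E|\le C$.
\end{proof}

\subsection{A bound that holds on every scale}

\begin{proposition}\label{prop:key}
Let $R\in(0,\frac12]$, and let $I\subset[t_0,\Tm)$ be a closed interval of length $R^2$. Then at some time $t\in I$,
\[
|F_R|+\int_0^R\big(M|M-a_*|+\eta^2\big)\dl\le C .
\]
The constant $C$ does not depend on $R$ or $I$.
\end{proposition}

\begin{proof}
We first show that every closed interval $J\subset I$ of length $2L>0$ contains an $(R,\varrho)$-regular time with
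\begin{equation}\label{varrho}
\varrho^2=\frac L{1+\int_JD_R\dd s}.
\end{equation}
Let $t$ maximize the function $t\mapsto t/\varrho^2-\int_{\min J}^tD_R\dd s$ over $J$. Comparison with its value at $\max J$ gives $\max J-t\le\varrho^2\int_JD_R\dd s<L$. As $\varrho^2\le L$, we have $[t-\varrho^2,t]\subset J$. Comparison with its value at $t-r^2$ then shows that $t$ is regular.

Let $\bar t$ be the midpoint of $I$, and put
\[
Y(\sigma):=\int_{\bar t-\sigma R^2}^{\bar t+\sigma R^2}D_R\dd s,\qquad \sigma_i:=\frac12-2^{-i-2}\quad(i\ge0).
\]
The solution is smooth on $\overline\Omega\times I$, so $Y(\frac12)<\infty$. The set $\{\sigma_iR^2\le|t-\bar t|\le\sigma_{i+1}R^2\}$ consists of two intervals of length $2^{-i-3}R^2$. By \eqref{varrho} and Lemma~\ref{le:log}, they contain times $t_-<t_+$, one in each, with
\[
|F_R(t_\pm)|\le C(1+i)+C\ln\big(1+Y(\sigma_{i+1})\big).
\]
Integrating the inequality of Lemma~\ref{le:energy} over $(t_-,t_+)$, we obtain
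\[
Y(\sigma_i)\le C(1+i)+C\ln\big(1+Y(\sigma_{i+1})\big)\le\frac12Y(\sigma_{i+1})+C(1+i).
\]
Since $2^{-i}Y(\sigma_i)\to0$, iteration yields $Y(\frac14)\le C\sum_{i\ge0}2^{-i}(1+i)\le C$. By \eqref{varrho}, the interval $|t-\bar t|\le R^2/4$ therefore contains an $(R,\varrho)$-regular time with $\varrho\ge cR$. Apply Lemma~\ref{le:log} at this time.
\end{proof}

\section{Chemotactic collapse}\label{sec:collapse}

We now apply Proposition~\ref{prop:key} on the scale $R=\sqrt{\Tm-t}$.

\begin{proof}[Proof of Theorem~\ref{thm2}\,(i) and Theorem~\ref{thm4}\,(i)]
Let $T=\Tm<\infty$ and $t_0=\min\{1,T/2\}$. By Lemma~\ref{le:tame}, $M$, $u$ and $z$ extend smoothly to $(0,1]\times[t_0,T]$. Put
\[
f:=u(\cdot,T),\qquad a:=\lim_{r\downarrow0}M(r,T).
\]
Then $f\le C|x|^{-N}$, and $f\in L^1(\Omega)$ by Fatou's lemma. The strong maximum principle gives $f>0$ in $\Omega\setminus\{0\}$. As $t\uparrow T$, we have $u(\cdot,t)\to f$ uniformly away from the origin and $M(r,t)\to M(r,T)$ for each $r>0$. Hence \eqref{collapse} holds with $m_\star=|\mathbb S^{N-1}|a$, and $m=m_\star+\int_\Omega f>m_\star$. By Proposition~\ref{prop:local} and Lemma~\ref{le:eps}, $a>0$.

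Take any sequence $R_k\to0$ of positive numbers and set
\[
(M_k,z_k)(r,s):=(M,z)(R_kr,\ T+R_k^2s).
\]
The bounds that define tameness are invariant under this scaling. So a subsequence converges in $C^\infty_{\mathrm{loc}}((0,\infty)\times(-\infty,0])$ to a pair $(\hat M,\hat z)$. With $\hat n=\hat M'\ge0$, the limit satisfies
\[
\hat M_s=r^{-2}\big(\hat n'+(\hat z-N)\hat n\big),\qquad \hat M(\cdot,0)\equiv a .
\]
Differentiating, we see that $\hat n$ is a nonnegative solution of a linear parabolic equation with smooth coefficients, and that $\hat n(\cdot,0)\equiv0$. By the strong maximum principle, $\hat n\equiv0$ for all $s\le0$. Then $\hat M_s\equiv0$, and so $\hat M\equiv a$. The limit does not depend on the subsequence, so
\begin{equation}\label{const}
M_k\to a\quad\text{locally uniformly in }(0,\infty)\times(-\infty,0].
\end{equation}

For large $k$, apply Proposition~\ref{prop:key} with $R=R_k$ and $I=[T-2R_k^2,T-R_k^2]$. It provides $s_k\in[-2,-1]$ such that
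\[
\int_0^1M_k(r,s_k)\,|M_k(r,s_k)-a_*|\dl\le C .
\]
By \eqref{const} and Fatou's lemma, $\int_0^1a|a-a_*|\dd r/r\le C$. This forces $a|a-a_*|=0$, and therefore $a=a_*$.

Finally, given $t_k\uparrow T$, take $R_k=\sqrt{T-t_k}$. Evaluating \eqref{const} at $(\rho,-1)$ gives $M(\rho\sqrt{T-t_k},t_k)\to a_*$. This proves \eqref{envelope} and its planar analogue.
\end{proof}

\section{Finite-time blowup}\label{sec:blowup}

In this section $N=4$ and $\tau=\alpha=0$. We prove the blowup criterion by comparison with a dilated solution of low energy.

\subsection{Comparison principle}

Let $W:=\int_0^rw\rho^3\dd\rho$ and $\gamma(t):=W(1,t)$. Then
\[
r^2z=W-\gamma r^4,\qquad \gamma_t+\delta\gamma=M(1),
\]
and $\mathcal P(M,W)=\mathcal Q(M,W)=0$, where
\begin{align*}
\mathcal P(\phi,\chi)&:=\phi_t-\phi_{rr}+\frac3r\phi_r-\frac{\phi_r}{r^3}\big(\chi-\gamma(t)r^4\big),\\
\mathcal Q(\phi,\chi)&:=\chi_t-\chi_{rr}+\frac3r\chi_r+\delta\chi-\phi .
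\end{align*}
The next lemma is a variant of \cite[Lemma~3.2]{TW}.

\begin{lemma}\label{le:comp}
Let $M_1,M_2,W_1,W_2$ be continuous on $[0,1]\times[t_1,t_2]$ and of class $C^{2,1}$ in $(0,1)\times(t_1,t_2]$. Assume that $r^{-3}\partial_rM_1$ is nonnegative and bounded, and that
\[
\mathcal P(M_1,W_1)\le0\le\mathcal P(M_2,W_2),\qquad\mathcal Q(M_1,W_1)\le0\le\mathcal Q(M_2,W_2).
\]
If $M_1\le M_2$ and $W_1\le W_2$ on the parabolic boundary, then these inequalities hold everywhere.
\end{lemma}

\begin{proof}
Let $\lambda>1+\sup r^{-3}\partial_rM_1$ and $\varepsilon>0$. Suppose that $\max\{M_1-M_2,W_1-W_2\}$ reaches the value $\varepsilon\e^{\lambda t}$, and consider a point where this first happens. If $M_1-M_2=\varepsilon\e^{\lambda t}$ there, then $\partial_rM_1=\partial_rM_2$, and the inequalities for $\mathcal P$ give $\lambda\varepsilon\e^{\lambda t}\le(r^{-3}\partial_rM_1)\,\varepsilon\e^{\lambda t}$. If $W_1-W_2=\varepsilon\e^{\lambda t}$ there, the inequalities for $\mathcal Q$ give $\lambda\varepsilon\e^{\lambda t}\le\varepsilon\e^{\lambda t}$. Both are impossible. Now let $\varepsilon\downarrow0$.
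\end{proof}

\subsection{Proof of the blowup criterion}

\begin{proof}[Proof of Theorem~\ref{thm4}\,(iii)]
Put $a=m_0/(2\pi^2)>32$. Condition \eqref{b} says that $b/(2\pi^2)$ exceeds the smaller root of the polynomial $2\zeta^2-a\zeta+4a$. So we can fix $\zeta\in(0,b/(2\pi^2)]$ with
\begin{equation}\label{zeta}
2\zeta^2-a\zeta+4a<0 .
\end{equation}
Let
\[
B=4(\zeta+a),\qquad\beta=B+K,\qquad\hat\delta=4(2\beta+\delta).
\]
After decreasing $T$, we may assume $T\le1$ and $\e^{\beta T}\le2$.

\emph{Step 1. A reference solution.} Choose smooth nondecreasing functions $\Psi$ and $\Phi$ with the following properties: $\Psi=0$ on $[0,1]$ and $\Psi=1$ on $[2,\infty)$; $\Phi(r)\le\zeta r^2$ on $[0,1]$, with equality on $[0,R/2]$; and $\Phi$ is constant on $[R,1]$. For $r_0<R/4$, consider the solution of \eqref{sys4} with $\hat\delta$ in place of $\delta$ and with cumulated initial densities
\[
\hat M(r,0)=a\Psi(r/r_0),\qquad\hat W(r,0)=\Phi(r)\Psi(r/r_0).
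\]
We mark all quantities belonging to this solution by a hat. Its data are smooth and nonnegative, and their masses do not depend on $r_0$.

At time $0$ we have $\hat z=r^{-2}\Phi(r)\Psi(r/r_0)-\Phi(1)r^2$. Thus $\hat z$ and $\hat E$ are bounded uniformly in $r_0$. Moreover $\hat E=O(r^4)$ on $(0,r_0)$, and $\hat E=2\zeta^2-a\zeta+4a+O(r^2)$ on $(2r_0,R/2)$. By \eqref{lyap} and \eqref{zeta},
\[
\hat{\mathcal F}(0)=(2\zeta^2-a\zeta+4a)\ln\frac1{r_0}+O(1)\to-\infty\quad\text{as }r_0\downarrow0 .
\]
Suppose that the maximal existence time $\hat T$ exceeds $T/4$. Apply Proposition~\ref{prop:key} with $t_0=T/8$, $I=[T/8,T/4]$ and radius $\sqrt{T/8}$. Together with Lemma~\ref{le:tame} and \eqref{lyap}, it gives a time $t\in I$ with $\hat{\mathcal F}(0)\ge\hat{\mathcal F}(t)\ge-C$, where $C$ does not depend on $r_0$. Hence we can fix $r_0$ so small that $\hat T\le T/4$.

\emph{Step 2. A subsolution.} Let $L(t)=\e^{\beta t}$ and $s(t)=\int_0^tL(\sigma)^{-2}\dd\sigma$. Since $s(T)\ge T/4$, there is $t^*\le T$ with $s(t^*)=\hat T$. For $t<t^*$ put
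\[
M_1(r,t):=\hat M(r/L,s),\qquad W_1(r,t):=L^2\hat W(r/L,s)-Br^4 .
\]
Let the data of $(u,v,w)$ satisfy \eqref{crit}, and suppose that $\Tm>t^*$. On $[0,t^*)$ we have $1\le L\le2$, $\gamma\le K$ and $0\le\hat\gamma(s)\le\zeta+a$. Direct computation gives
\begin{align*}
\mathcal P(M_1,W_1)&=M_1'\,\big(B+\gamma-\beta-L^{-2}\hat\gamma\big)\le0,\\
\mathcal Q(M_1,W_1)&=\big((2\beta+\delta)L^2-\hat\delta\big)\hat W-\beta L^2\hat W'-\delta Br^4\le0,
\end{align*}
because $M_1'$, $\hat W$ and $\hat W'$ are nonnegative.

At $t=0$, condition \eqref{crit} gives $M_1\le M$ and $W_1\le W$. At $r=0$ all four functions vanish. At $r=1$ we have $M_1\le a\le M$ and $W_1\le4(\zeta+a)-B=0\le W$. By Lemma~\ref{le:comp},
\[
M(r,t)\ge M_1(r,t)\ge\hat M(r/2,s(t))\quad\text{for }r\in(0,1],\ t<t^* .
\]
Let $t\uparrow t^*$ and apply part (i) to the reference solution. We obtain $M(r,t^*)\ge32$ for all $r\in(0,1]$, which contradicts the boundedness of $u(\cdot,t^*)$. Hence $\Tm\le t^*\le T$.
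\end{proof}

\section{Global boundedness}\label{sec:bounded}

It remains to consider global solutions. Theorem~\ref{thm2}\,(ii) and Theorem~\ref{thm4}\,(ii) follow at once from the two lemmas of this section.

\subsection{Noncritical mass}

\begin{lemma}
For either system, if $\Tm=\infty$ and $u$ is unbounded, then $M(1)=a_*$.
\end{lemma}

\begin{proof}
Take $t_0=1$. By Proposition~\ref{prop:key} with $R=\frac12$ and by \eqref{lyap}, the nonincreasing function $\mathcal F$ is bounded along a sequence of times tending to infinity. It is therefore bounded below, and $\int_1^\infty\int_0^1j^2\dd r\dd t<\infty$. Since $j$ is tame, it follows that
\begin{equation}\label{jto0}
r^2M_t=j\to0\quad\text{locally uniformly in }(0,1]\text{ as }t\to\infty .
\end{equation}

Let $t_k$ and $\varepsilon_0$ be as in Lemma~\ref{le:eps}, and let $s_k\in[t_k,t_k+\frac14]$ be the times given by Proposition~\ref{prop:key} with $R=\frac12$. Along a subsequence, $(M,n,z,\eta)(\cdot,s_k)$ converges in $C^\infty_{\mathrm{loc}}((0,1])$ to a limit $(\hat M,\hat n,\hat z,\hat\eta)$, with $\hat n$ and $\hat\eta'$ bounded. By \eqref{jto0}, \eqref{eqM} and Fatou's lemma,
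\[
\hat M\ge\varepsilon_0,\qquad\hat n'=(N-\hat z)\hat n,\qquad\int_0^{1/2}\big(\hat M|\hat M-a_*|+\hat\eta^2\big)\dl<\infty .
\]
As $\hat M$ is monotone, $\hat M\to a_*$ as $r\downarrow0$. As $\hat\eta'$ is bounded, $\hat\eta\to0$. Hence $\hat z\to a_*/\kappa=2N$.

If $\hat n\not\equiv0$, then $\hat n>0$ everywhere and $(\ln\hat n)'\to-N$ as $r\downarrow0$. This gives $\hat n\to\infty$, which is impossible. So $\hat n\equiv0$, and $M(1)=\hat M(1)=a_*$.
\end{proof}

\subsection{Critical mass}

Here we use stationary solutions as upper barriers, as was done for the planar J\"ager--Luckhaus system in \cite{ML}. We first have to wait until the signal has fallen below the barrier.

\begin{lemma}
If $N=4$, $\tau=0$ and $m=64\pi^2$, then $\Tm=\infty$ and $u$ is bounded.
\end{lemma}

\begin{proof}
The solution is global by Theorem~\ref{thm4}\,(i).

\emph{Step 1. The signal falls below $8$.} Since $M\le M(1)=32$, equation \eqref{eqz0} gives
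\[
\mathcal Lz:=r^2z_t-z''+4z+\delta r^2z\le32-32r^4 .
\]
Let $\beta$ solve $\beta_t=-\delta\beta-32$ for $t\geq1$, with $\beta(1)>0$ so large that $z(r,1)\le\beta(1)r^2$. Put $\varepsilon=\min\{1,16/\delta\}$. As $\beta$ decreases to $-32/\delta$, there is $t_1>1$ with $\beta(t_1)=-\varepsilon$. The function $\bar z=8+\beta(t)r^2$ satisfies
\[
\mathcal L\bar z=32+8\delta r^2-32r^4\ge\mathcal Lz .
\]
For $t\in[1,t_1]$ it is positive at $r=0$ and at $r=1$, where $z$ vanishes. The maximum principle gives $z\le\bar z$ up to time $t_1$. Since the solution is smooth and $u$ is positive on $\overline\Omega$ at that time, there are $c_1,C_1>0$ with
\begin{equation}\label{t1}
z(r,t_1)\le\min\{C_1r^2,\ 8-\varepsilon r^2\},\qquad M(r,t_1)\le\min\{C_1r^4,\ 32-c_1(1-r)\}.
\end{equation}

\emph{Step 2. A barrier.} In our variables, the stationary solutions in $\mathbb R^4$ used in \cite{FS17,MLL25} are
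\[
M_\lambda=\frac{32r^4(r^2+3\lambda^2)}{(r^2+\lambda^2)^3},\qquad z_\lambda=\frac{8r^2}{r^2+\lambda^2}\qquad(\lambda>0).
\]
They satisfy
\[
M_\lambda''+(z_\lambda-4)M_\lambda'=0,\qquad4z_\lambda-z_\lambda''=M_\lambda,\qquad M_\lambda\le12\lambda^{-2}r^2z_\lambda .
\]
Let $\theta_\lambda:=32/M_\lambda(1)=(1+\lambda^2)^3/(1+3\lambda^2)\in[1,1+3\lambda^4]$, and put
\[
M_2:=\theta_\lambda M_\lambda,\qquad W_2:=r^2z_\lambda+\gamma(t)r^4 .
\]
Then $\mathcal P(M_2,W_2)=0$. If $36\lambda^2\le\delta$, then also
\[
\mathcal Q(M_2,W_2)=(1-\theta_\lambda)M_\lambda+\delta r^2z_\lambda+32r^4\ge(\delta-36\lambda^2)r^2z_\lambda\ge0 .
\]
The pairs $(M,W)$ and $(M_2,W_2)$ agree at $r=0$ and at $r=1$.

We claim that $M\le M_2$ and $z\le z_\lambda$ at time $t_1$ when $\lambda$ is small. Since $M_2\ge32r^4/(r^2+\lambda^2)^2$, there is $r_1\in(0,1)$ such that $M_2\ge C_1r^4$ and $z_\lambda\ge C_1r^2$ whenever $r,\lambda\le r_1$. On $[r_1,1]$ we have $z_\lambda\to8$ uniformly and $M_2\to32$ in $C^1$ as $\lambda\downarrow0$, with $M_2(1)=32$. So the claim follows from \eqref{t1}.

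Fix such a $\lambda$. Lemma~\ref{le:comp} gives $M(r,t)\le\theta_\lambda M_\lambda(r)$ for all $t\ge t_1$. The right side tends to $0$ as $r\downarrow0$, so $u$ is bounded by Lemma~\ref{le:eps}.
\end{proof}

\end{document}
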